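\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\dom}{\mathcal D(A)}
\DeclareMathOperator{\dv}{div}

\title{A one-page energy proof of the sharp $1/t$ decay\\ for a Stokes fluid coupled to a Kirchhoff plate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Avalos and Bucci proved that strong solutions of the Stokes system, coupled to a clamped plate with rotational inertia, decay like $1/t$ in the energy norm. Their proof combines a spectral analysis, a resolvent estimate and the Borichev--Tomilov theorem. We prove the same theorem by differentiating one time-weighted energy. The proof uses no spectral theory, pressure estimate or elliptic regularity, and it works on Lipschitz domains. By a separate argument we show that the rate is optimal.
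\end{abstract}

\section{Introduction}

Let $\cO\subset\{x_3<0\}$ be a bounded connected Lipschitz domain in $\R^3$. Let $\Omega\subset\{x_3=0\}$ be a nonempty relatively open part of $\partial\cO$, and put $S=\partial\cO\setminus\Omega$. The outer normal $\nu$ equals $e_3=(0,0,1)$ on $\Omega$. For fixed $\rho>0$ we consider
\begin{equation}\label{pde}
\begin{aligned}
&u_t-\Delta u+\nabla p=0,\quad \dv u=0 &&\text{in }\cO,\\
&w_{tt}-\rho\Delta w_{tt}+\Delta^2w=p,\quad u=w_te_3 &&\text{on }\Omega,\\
&u=0\ \text{ on }S,\qquad w=\partial_nw=0 &&\text{on }\partial\Omega.
\end{aligned}
\end{equation}

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for $L^2$ norms and inner products, and set $(f,g)_\rho=(f,g)+\rho(\nabla f,\nabla g)$ on $\Omega$. Functions on $\Omega$ are extended by zero, to $\partial\cO$ or to $\R^2$ as needed. Scalars are real; the complex case follows by separating real and imaginary parts. Constants depend only on $\cO$, $\Omega$ and $\rho$. Define
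\begin{align*}
W^m&=\Big\{b\in H_0^m(\Omega):\int_\Omega b=0\Big\}\qquad(m=1,2),\\
\cK&=\{(v,u)\in W^1\times L^2(\cO)^3:\ \dv u=0,\ u\cdot\nu=v\text{ on }\partial\cO\}.
\end{align*}
The state is $X=(w,v,u)$, where $v=w_t$. The energy space is $\cH=W^2\times\cK$, with
\[
\|X\|_\cH^2=\|\Delta w\|^2+\|v\|_\rho^2+\|u\|^2 .
\]
System \eqref{pde} defines a contraction semigroup $e^{tA}$ on $\cH$. For smooth $\cO$ this is due to Avalos and Clark \cite{AC}, and $\cH$, $A$ are the $\mathbf H_\rho$, $\mathcal A_\rho$ of \cite{AB}. The appendix gives the routine proof for Lipschitz $\cO$. Put $\|X\|_{\dom}=\|X\|_\cH+\|AX\|_\cH$.

\begin{theorem}\label{main}
There is a constant $C_*$ such that
\[
\|e^{tA}X_0\|_\cH\le \frac{C_*}{1+t}\,\|X_0\|_{\dom}
\qquad\text{for all } X_0\in\dom,\ t\ge0 .
\]
\end{theorem}

\paragraph{Previous results.}
For $\rho=0$ the decay is exponential. Chueshov and Ryzhkova \cite{CR} proved this with a Lyapunov function, and Avalos and Bucci \cite{AB0} gave a resolvent proof. Peralta \cite{P} obtained exponential decay for the Kirchhoff plate when thermal dissipation is added.

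For \eqref{pde} on smooth domains, Theorem~\ref{main} is the main result of Avalos and Bucci \cite[Theorem~1.3]{AB}. Theirs is the only proof I know of. It has four stages:
\begin{enumerate}
\item they invert $A$, using elliptic regularity for the Stokes and plate problems;
\item they exclude point, residual and continuous spectrum from $i\R$, using the adjoint and trace estimates for the pressure;
\item they prove $\|(i\beta-A)^{-1}\|=O(|\beta|)$;
\item they apply the Borichev--Tomilov theorem \cite{BT}.
\end{enumerate}
They remark that a time-domain proof ``would seem to be quite daunting, if it can be done at all'' \cite[\S1.2]{AB}.

\paragraph{What is new.}
The main contribution is the time-domain proof in Section~\ref{sec:proof}. It replaces all four stages by one observation: if $E$ is the energy and $F$ is the usual displacement--velocity cross term, then
\[
\frac{d}{dt}\big(t^3E+8t^2F\big)\le C\|X_0\|_{\dom}^2\qquad\text{for large }t.
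\]
The tools are Poincar\'e's inequality, Plancherel's theorem, and the textbook existence of divergence-free extensions, which \cite{AB} also uses. No lemma of \cite{AB} is used. The proof covers Lipschitz cavities, such as a box with an elastic lid.

The later sections are not needed for Theorem~\ref{main}. Section~\ref{sec:cor} recovers the conclusions of stages 1--3 from it in a few lines. Section~\ref{sec:sharp} proves a matching lower bound.

\begin{theorem}\label{sharp}
There is $c>0$ such that $\|e^{tA}\|_{\dom\to\cH}\ge c/(1+t)$ for all $t\ge0$.
\end{theorem}

The rate is called sharp in \cite{AB}, but I know of no earlier proof of a lower bound.

\paragraph{Borrowed ideas.}
The multiplier $(w,Nw)$ below comes from \cite{CR} and is also used in \cite{AB}; see \cite{P} for a variant. Interpolating $H^1(\Omega)$ between $H^{1/2}$ and $H^2$ is the key step of the resolvent estimate in \cite{AB}. Trading regularity of the data for algebraic decay goes back at least to Russell \cite{R}, and time-weighted energies are a classical device.

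\section{Two standard facts}

\paragraph{The weak form.}
Let
\[
\cV=\{(b,\phi)\in W^2\times H^1(\cO)^3:\ \dv\phi=0,\ \phi=be_3\text{ on }\partial\cO\}.
\]
If $X=(w,v,u)\in\dom$, then $(v,u)\in\cV$ and $AX=(v,g,h)$, where $(g,h)\in\cK$ satisfies
\begin{equation}\label{weak}
(g,b)_\rho+(h,\phi)+(\Delta w,\Delta b)+(\nabla u,\nabla\phi)=0
\qquad\text{for all }(b,\phi)\in\cV.
\end{equation}
On a Lipschitz domain we take this as the definition of $A$ and $\dom$.

For the operator of \cite{AB,AC}, \eqref{weak} is Green's formula. By the definition of that operator, $u\in H^2(\cO)^3$ and there is $p\in H^1(\cO)$ with
\[
(1-\rho\Delta)g=-\Delta^2w+p|_\Omega,\qquad h=\Delta u-\nabla p.
\]
Pair these equations with $b$ and $\phi$ and add. The second produces the boundary term $\int_\Omega(\partial_3u^3-p)b$, so the pressure cancels. Also $\partial_3u^3=-\partial_1u^1-\partial_2u^2=0$ on $\Omega$, because $u^1=u^2=0$ there. This leaves \eqref{weak}.

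\paragraph{Divergence-free extension.}
On a bounded connected Lipschitz domain, every $f\in H^{1/2}(\partial\cO)^3$ with $\int_{\partial\cO}f\cdot\nu=0$ is the trace of a divergence-free field $\phi$ with $\|\phi\|_{H^1}\le C\|f\|_{H^{1/2}}$ \cite[Ch.~I, Lemma~2.2]{GR}. For $b\in W^1$, let $Nb$ be the divergence-free extension of $be_3$ that minimizes $\|\nabla\phi\|$. Then $N$ is linear and
\begin{equation}\label{lift}
\|Nb\|_{H^1(\cO)}\le C\|b\|_{H^{1/2}(\partial\cO)}\le C\|b\|_\rho .
\end{equation}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

Assume $\|X_0\|_{\dom}=1$. The solution $X(t)=e^{tA}X_0=(w,v,u)$ lies in $C^1([0,\infty);\cH)$. It satisfies $w_t=v$, and \eqref{weak} holds with $(g,h)=(v_t,u_t)$. Put
\[
E=\|X\|_\cH^2,\qquad D=\|\nabla u\|^2,\qquad F=(v,w)_\rho+(u,Nw).
\]

\paragraph{Step 1: the energy.}
Take $(b,\phi)=(v,u)$ in \eqref{weak}. Note also that $v$ is the first component of $X'(t)=e^{tA}AX_0$, and that $e^{tA}$ is a contraction. This gives
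\begin{equation}\label{energy}
E'=-2D,\qquad E\le1,\qquad \|\Delta v\|\le1 .
\end{equation}

\paragraph{Step 2: the cross term.}
Taking $(b,\phi)=(w,Nw)$ in \eqref{weak} gives
\[
F'=-E+2\|v\|_\rho^2+\big[(u,u+Nv)-(\nabla u,\nabla Nw)\big].
\]
By Poincar\'e's inequality, $\|u\|\le C\|\nabla u\|$, $\|v\|_\rho\le C\|\nabla v\|$ and $\|w\|_\rho\le C\|\Delta w\|$. With \eqref{lift}, the bracket is therefore at most $C\sqrt{DE}\le\frac12E+C'D$. So there is a constant $\kappa\ge1$ such that
\begin{equation}\label{cross}
|F|\le\kappa E,\qquad F'\le-\tfrac12E+\kappa D+\kappa\|\nabla v\|^2 .
\end{equation}

\paragraph{Step 3: the plate velocity.}
Since $u=0$ on $S$, the extension $f$ of $u^3$ by zero belongs to $H^1(\{x_3<0\})$ and has trace $v$. Let a hat denote the unitary Fourier transform in $(x_1,x_2)$. For almost every $\xi$,
\[
|\xi|\,|\hat v(\xi)|^2
=2|\xi|\operatorname{Re}\int_{-\infty}^0\overline{\hat f}\,\partial_3\hat f\,dx_3
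\le\int_{-\infty}^0\big(|\xi|^2|\hat f|^2+|\partial_3\hat f|^2\big)\,dx_3 .
\]
Hence $\int|\xi||\hat v|^2\,d\xi\le D$. By \eqref{energy}, $\int|\xi|^4|\hat v|^2\,d\xi\le1$. For any $\tau>0$ we have $|\xi|^2\le\tau|\xi|+\tau^{-2}|\xi|^4$, as the cases $|\xi|\le\tau$ and $|\xi|\ge\tau$ show. Therefore
\begin{equation}\label{split}
\|\nabla v\|^2\le\tau D+\tau^{-2}\qquad\text{for every }\tau>0 .
\end{equation}

\paragraph{Step 4: the weighted energy.}
Let $L=t^3E+8t^2F$ and $t\ge t_0:=16\kappa$. By \eqref{energy}, \eqref{cross}, and \eqref{split} with $\tau=t/(8\kappa)$,
\begin{align*}
L'&=3t^2E-2t^3D+16tF+8t^2F'\\
&\le t(16\kappa-t)E+t^2(8\kappa-t)D+(8\kappa)^3\ \le\ (8\kappa)^3 .
\end{align*}
Also $|8t^2F|\le\frac12t^3E$ for $t\ge t_0$. Hence
\[
\tfrac12t^3E(t)\le L(t)\le\tfrac32t_0^3+(8\kappa)^3t\le Ct .
\]
Thus $E(t)\le C/t^2$ for $t\ge t_0$. Since $E\le1$ at all times, the theorem follows. \qed

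\section{The spectral results as a corollary}\label{sec:cor}

The remaining results of \cite{AB}, and the little-$o$ refinement that \cite{BT} provides, follow from Theorem~\ref{main} by standard elementary arguments. In this section $\cH$ is complexified.

\begin{corollary}
The spectrum of $A$ does not meet $i\R$, and $\|(i\beta-A)^{-1}\|\le C(1+|\beta|)$ for $\beta\in\R$. In particular, $\|AX\|_\cH$ is an equivalent norm on $\dom$. Moreover, $\|e^{tA}X_0\|_\cH=o(1/t)$ for each $X_0\in\dom$.
\end{corollary}

\begin{proof}
For $X\in\dom$, $Z=(i\beta-A)X$ and $T>0$,
\[
X=e^{-i\beta T}e^{TA}X+\int_0^Te^{-i\beta t}e^{tA}Z\,dt,
\qquad \|X\|_{\dom}\le(1+|\beta|)\|X\|_\cH+\|Z\|_\cH .
\]
With $T=2C_*(1+|\beta|)$, Theorem~\ref{main} gives $\|X\|_\cH\le(1+2T)\|Z\|_\cH$. A spectral point on $i\R$ would lie on the boundary of the spectrum, and so would be an approximate eigenvalue. The last inequality excludes this and bounds the resolvent.

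Next, $\|e^{tA}A^{-2}\|\le\|e^{tA/2}A^{-1}\|^2\le C/t^2$. So the uniformly bounded operators $te^{tA}A^{-1}$ tend to zero pointwise on the dense subspace $\dom$, and hence on $\cH$.
\end{proof}

\section{Optimality: proof of Theorem~\ref{sharp}}\label{sec:sharp}

We follow $k^2$ solutions with orthonormal initial data at spatial scale $1/k$, and show that together they lose energy at an average rate $O(k)$. The first lemma bounds the dissipation by the plate velocity alone.

\begin{lemma}\label{diss}
If $X_0=(w_0,0,0)\in\dom$, then for all $T,k>0$,
\[
\int_0^T\|\nabla u\|^2\,dt\le\int_0^T\big(\|\nabla Nv\|^2+k\|Nv\|^2+k^{-1}\|Nv_t\|^2\big)\,dt .
\]
\end{lemma}

\begin{proof}
Let $V_0$ be the space of divergence-free fields in $H_0^1(\cO)^3$, and put $y=u-Nv$. The identity $\|\nabla u\|^2=-(AX,X)_\cH$ on $\dom$ shows that $u$ is continuous in $t$ with values in $H^1$. Thus $y\in C([0,T];V_0)\cap C^1([0,T];L^2)$, and $y(0)=0$.

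By the minimality of $Nv$, we have $(\nabla Nv,\nabla\psi)=0$ for $\psi\in V_0$. Hence $\|\nabla u\|^2=\|\nabla Nv\|^2+\|\nabla y\|^2$, and \eqref{weak} with $b=0$ reads
\begin{equation}\label{y}
(y_t+Nv_t,\psi)+(\nabla y,\nabla\psi)=0\qquad(\psi\in V_0).
\end{equation}
Taking $\psi=y$ and integrating gives
\[
\int_0^T\|\nabla y\|^2\le-\int_0^T(Nv_t,y)\le\int_0^T\big(k\|y\|^2+k^{-1}\|Nv_t\|^2\big).
\]
It remains to show that $\int_0^T\|y\|^2\le\int_0^T\|Nv\|^2$. Put $Y(t)=\int_0^ty$. Integrating \eqref{y} in time gives $(y+Nv,\psi)+(\nabla Y,\nabla\psi)=0$. Now take $\psi=y=Y'$ and integrate again:
\[
\int_0^T\|y\|^2+\tfrac12\|\nabla Y(T)\|^2=-\int_0^T(Nv,y).
\]
The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{lemma}\label{count}
Suppose $b_1,\dots,b_n\in W^1$ satisfy $\|\sum_j a_jb_j\|_\rho\le R|a|$ for all $a\in\R^n$. Then
\[
\sum_j\|\nabla Nb_j\|^2\le CR^2\sqrt n,\qquad \sum_j\|Nb_j\|^2\le CR^2 .
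\]
\end{lemma}

\begin{proof}
The $j$th singular value $s_j$ of an operator is the infimum of its norms on closed subspaces of codimension less than $j$. The embeddings $H^1_0(\Omega)\to L^2(\Omega)$ and $H^1(\cO)^3\to L^2(\cO)^3$ satisfy $s_j\le Cj^{-1/2}$ and $s_j\le Cj^{-1/3}$, respectively. To see this, extend to a large torus and use Fourier series.

By \eqref{lift} and interpolation on $\partial\cO$, we have $\|Nb\|_{H^1}^2\le C\|b\|\,\|b\|_\rho$. The first embedding therefore gives
\[
s_j(N:W^1\to H^1)\le Cj^{-1/4}.
\]
Composing with the second embedding and using $s_{2j-1}(PQ)\le s_j(P)s_j(Q)$, we get
\[
s_j(N:W^1\to L^2)\le Cj^{-7/12}.
\]
Let $Ba=\sum_j a_jb_j$. The two sums in the lemma are bounded by the squared Hilbert--Schmidt norms of $NB$ as a map into $H^1$ and into $L^2$. This map has rank at most $n$, and $s_j(NB)\le R\,s_j(N)$. Finally, $\sum_{j\le n}j^{-1/2}\le2\sqrt n$ and $\sum_j j^{-7/6}<\infty$.
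\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Fix an open square in $\Omega$ and a nonzero smooth function of mean zero with compact support in it. Divide the square into $k^2$ equal squares. Let $w_j^0$ be a rescaled copy of this function in the $j$th square, normalized by $\|\Delta w_j^0\|=1$.

For $a\in\R^{k^2}$ put $w_a=\sum_j a_jw_j^0$ and $X_a=(w_a,0,0)$. Since the supports are disjoint, $\|X_a\|_\cH=|a|$ and, by scaling, $\|\nabla\Delta w_a\|\le Ck|a|$. So the functional
\[
(b,\phi)\mapsto-(\Delta w_a,\Delta b)=(\nabla\Delta w_a,\nabla b)
\]
extends to $\cK$ with norm at most $Ck|a|$. By the Riesz theorem and the description \eqref{weak} of $A$ (see the appendix), $X_a\in\dom$ and $\|AX_a\|_\cH\le Ck|a|$.

Let $(w_j,v_j,u_j)$ be the solution with data $(w_j^0,0,0)$, and let $E_j$ be its energy. Since $e^{tA}$ is a contraction, at every time
\[
\Big\|\sum_j a_jv_j\Big\|_\rho\le|a|,\qquad \Big\|\sum_j a_j\partial_tv_j\Big\|_\rho\le Ck|a| .
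\]
Sum Lemma~\ref{diss} over $j$, and apply Lemma~\ref{count} with $n=k^2$ to these two families. Each of the three terms in the integrand sums to at most $Ck$. Hence, with $C_1$ independent of $k$ and $T$,
\[
\sum_jE_j(T)=k^2-2\sum_j\int_0^T\|\nabla u_j\|^2\,dt\ge k^2-C_1kT .
\]
Given $T\ge0$, choose $k=\lfloor2C_1T\rfloor+1$. Then $E_j(T)\ge\frac12$ for some $j$, while the data of that solution have $\dom$ norm at most $1+Ck\le C(1+T)$.
\end{proof}

\section*{Appendix: the semigroup on a Lipschitz domain}

Let $\dom$ consist of those $X=(w,v,u)\in W^2\times\cV$ for which \eqref{weak} holds with some $(g,h)\in\cK$, and set $AX=(v,g,h)$.

The pair $(g,h)$ is unique because $\cV$ is dense in $\cK$. Indeed, write an element of $\cK$ as $(v,Nv)+(0,u-Nv)$. The first term is a limit of pairs $(b,Nb)$ with $b\in W^2$, by \eqref{lift}. The field $u-Nv$ is divergence free and has zero normal trace, so it is an $L^2$ limit of divergence-free fields in $C_c^\infty(\cO)^3$ \cite[Ch.~I, Theorem~1.4]{T}.

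Taking $(b,\phi)=(v,u)$ in \eqref{weak} gives $(AX,X)_\cH=-\|\nabla u\|^2\le0$. Given $X^*=(w^*,v^*,u^*)\in\cH$, the Lax--Milgram lemma provides $(v,u)\in\cV$ such that
\[
(v,b)_\rho+(u,\phi)+(\Delta v,\Delta b)+(\nabla u,\nabla\phi)
=(v^*,b)_\rho+(u^*,\phi)-(\Delta w^*,\Delta b)
\]
for all $(b,\phi)\in\cV$. Then $X=(v+w^*,v,u)$ lies in $\dom$ and solves $(I-A)X=X^*$. By the Lumer--Phillips theorem in Hilbert space, $A$ is densely defined and generates a contraction semigroup.

For smooth $\cO$, Section~2 shows that $A$ extends the generator $\mathcal A_\rho$ of \cite{AB,AC}. Since $I-\mathcal A_\rho$ is onto and $I-A$ is one-to-one, the two operators coincide.

\end{document}
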